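\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem*{conjectureB}{Conjecture B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\pr}{pr}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
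\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\hK}{\widehat{K}^{\times}}
\newcommand{\Rinf}{R_{p^{\infty}}(E/K_{\infty})}

\begin{document}

\title[Fine Selmer Groups and Tamagawa Numbers]{Fine Selmer Groups, Tamagawa Numbers and Anticyclotomic $\Z_p$-extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Matar conjectured that, for odd $p$, the fine Selmer group of an elliptic curve $E$ over the anticyclotomic $\Z_p$-extension of an imaginary quadratic field $K$ is cofinitely generated over $\Z_p$. We prove this for every $E/\Q$ without a rational $p$-isogeny, and for an explicit curve in every isogeny class over $\Q$. Nothing is assumed about the reduction of $E$ or the splitting of any prime in $K$. We also show that the conjecture is false as stated: for every $K$ and $p\in\{3,5,7,13\}$ the $\mu$-invariant is unbounded as $E/\Q$ varies. Both results follow from upper and lower bounds for the $\mu$-invariant in terms of Tamagawa numbers.
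\end{abstract}

\maketitle

\section{Introduction}

Fix an imaginary quadratic field $K$ and an odd prime $p$. We write $K_\infty$ for the anticyclotomic $\Z_p$-extension of $K$, $\Gamma$ for its Galois group, and $\Lambda=\Z_p[[\Gamma]]=\Z_p[[T]]$. If $E/K$ is an elliptic curve and $S$ is a finite set of primes outside which $E[p^\infty]$ is unramified, the fine Selmer group is
$$\Rinf=\ker\Big(H^1(G_S(K_\infty),E[p^\infty])\longrightarrow\prod_{w\mid S}H^1(K_{\infty,w},E[p^\infty])\Big).$$
By analogy with a conjecture of Coates and Sujatha \cite{CS} for the cyclotomic tower, Matar \cite{M1} proposed the following.

\begin{conjectureB}
$\Rinf$ is cofinitely generated over $\Z_p$.
\end{conjectureB}

Equivalently, the Pontryagin dual of $\Rinf$ is $\Lambda$-torsion and its $\mu$-invariant, which we call $\mu(E)$, is zero.

Matar studies curves $E/\Q$ of conductor $N$ under a list of hypotheses $(*)$. These include the Heegner hypothesis, $p\geq5$, $p\nmid Nd_Kh_K$ and $\Gal(\Q(E[p])/\Q)=GL_2(\F_p)$. When $p$ is ordinary, or supersingular and split, his main theorems show that conjecture B is equivalent to the relevant cases of his conjectures A and C on Heegner points modulo $p$.

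A number of cases are known. For split $p$ under a Heegner hypothesis, one can combine the analytic results of Hsieh \cite{Hs} and Burungale \cite{Bu} with a divisibility in the main conjecture; see Hatley and Lei \cite{HL} and Lei and Zhao \cite{LZ}. Some cases with $E[p]$ reducible are treated in \cite{CGLS} and \cite{KR}, with restrictions on the inert primes of bad reduction. In the definite case, Pollack and Weston \cite{PW} prove the vanishing of the $\mu$-invariant of a larger Selmer group under surjectivity and ramification conditions on $E[p]$. The preprint \cite{M2} states conjecture B under $(*)$. Its proof takes fine $p$-Selmer classes to be trivial at an auxiliary prime outside $S$, a step we could not justify, and we do not use it.

Let $\Sigma$ be the set of primes $v\neq p$ that are inert or ramified in $K$. We identify each of them with the prime of $K$ above it, and put
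$$t(E)=\sum_{v\in\Sigma}\ord_p c_v(E/K),$$
where $c_v$ is the Tamagawa number. Our main result is the following.

\begin{theorem*}
For every elliptic curve $E/\Q$, every imaginary quadratic field $K$ and every odd prime $p$, the group $\Rinf$ is $\Lambda$-cotorsion and
$$\max_{\psi}\big(t(E')-t(E)-\ord_p\deg\psi\big)\;\leq\;\mu(E)\;\leq\;\max_{\psi}\big(t(E')-t(E)\big),$$
where $\psi:E\to E'$ runs over the isogenies defined over $\Q$.
\end{theorem*}

\begin{corollary*}
Conjecture B holds for every $E/\Q$ that maximises $t$ in its isogeny class. In particular it holds
\begin{enumerate}[(a)]
\item for at least one curve in every isogeny class over $\Q$;
\item whenever $E[p]$ is an irreducible $G_\Q$-module;
\item whenever all primes $v\neq p$ of bad reduction split in $K$.
\end{enumerate}
\end{corollary*}

By (b) and the equivalences of \cite{M1}, conjectures A and C of that paper are true. The isogeny in (a) cannot be avoided.

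\begin{theorem*}
Conjecture B fails for $y^2+xy+y=x^3-x$ with $K=\Q(\sqrt{-11})$ and $p=3$. For every $K$ and every $p\in\{3,5,7,13\}$, the invariant $\mu(E)$ is unbounded as $E/\Q$ varies.
\end{theorem*}

We do not determine $\mu(E)$ exactly when $E$ fails to maximise $t$, although for $p\geq7$ the two bounds differ by at most $1$, by the theorems of Mazur and Kenku. Our upper bound says nothing about curves over $K$ that do not come from $\Q$.

The lower bound is an Euler characteristic computation, in the spirit of Iwasawa's examples of positive $\mu$-invariant \cite{Iw}. It is proved in section 2. The upper bound uses Kolyvagin's method over $\F_p[[T]]$, as in Bertolini \cite{Be} and Matar, applied to CM points on a Shimura curve. In the definite case we reach that curve by the level raising of Bertolini and Darmon \cite{BD2}, in a weak form close to Nekov\'a\v{r}'s \cite{Ne}. Section 3 shows that if the Heegner classes vanish in a quotient of the Tate module, either globally or locally at $p$, then so do their Kolyvagin derivatives. The global statement rests on the theorem of Cornut and Vatsal \cite{CV}. The local one uses a linear independence argument modelled on those of Sinnott \cite{Si} and Hida \cite{Hi}, with monodromy used as in the work of Chai and Edixhoven on Hecke-stable subvarieties. In section 4 these two statements take the place of Ihara's lemma and of a $p$-adic $L$-function. Section 5 contains the examples.

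\section{Definitions and Control Theorems}

\subsection{Definitions}
From now on $E$ is defined over $\Q$ and has conductor $N$. Let $\tau$ be a complex conjugation, $\epsilon$ the quadratic character of $K$, and $\cO_p$ the maximal order of $K_p=K\otimes\Q_p$. The primes in $\Sigma$ split completely in $K_\infty/K$, and all others are finitely decomposed \cite{Br}.

Let $\Psi:G_K\to\Gamma\subset\Lambda^\times$ be the tautological character. For a finite $G_K$-module $A$ killed by $p^m$, let $\mathbf A=A((T))$, with the action twisted by $\Psi^{-1}$. Put
$$\bH(A)=\bigcup_S H^1(G_S(K),\mathbf A),\qquad \bH_v(A)=H^1(K_v,\mathbf A),\qquad \bH_p(A)=\bigoplus_{v\mid p}\bH_v(A).$$
These are modules over the Artinian local ring $(\Z/p^m)((T))$, whose residue field is $k=\F_p((T))$. Neither $\mathbf A$ nor its Cartier dual has nonzero invariants under $G_K$, or under $G_{K_v}$ for $v\notin\Sigma$. Together with the local Euler characteristic formula this gives:
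\begin{itemize}
\item $\bH$ is left exact, $\bH_p$ is exact, and $\len\bH_p(A)=2\len A$;
\item $\bH_v(A)=H^1(K_v,A)((T))$ for $v\in\Sigma$, and $\bH_v(A)=0$ for the other $v\nmid p$.
\end{itemize}

For a cofinitely generated $\Lambda/p^m$-module $P$, let $P^\natural$ be the inverse limit of copies of $P$ under multiplication by $T$. This functor is exact, and $P^\natural=0$ if and only if $P$ is finite. Since $\mathbf A/A[[T]]$ is induced from $K_\infty$, Shapiro's lemma gives
$$H^1(G_S(K_\infty),A)^\natural=H^1(G_S(K),\mathbf A),$$
compatibly with localisation.

Suppose that $A$ is the kernel of an isogeny $\psi:E\to E'$ of $p$-power degree. For $v\in\Sigma$ put
$$\cL_v(A)=\ker\big(H^1(K_v,A)\to H^1(K_v,E[p^\infty])\big)\cong E'(K_v)/\psi E(K_v).$$
At a prime of good reduction this is the unramified subgroup. Define
\begin{align*}
\bS(A)&=\{c\in\bH(A): c_v\in\cL_v(A)((T))\text{ for all }v\in\Sigma\},\\
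\bR(A)&=\ker\big(\bS(A)\to\bH_p(A)\big).
\end{align*}

Finally let $M=E[p]$, and extend the Weil pairing $e$ bilinearly to $\mathbf M=M\otimes k$. For $c\in\bH(M)$ put $c^\tau(g)=\tau c(\tau g\tau)$, where $\tau$ acts on the factor $M$ only. This is a cocycle for the Cartier dual of $\mathbf M$. Let $[c',c]_v$ be the local Tate pairing of $c'$ with $c^\tau$. Global reciprocity says that $\sum_v[c',c]_v=0$. For $v\in\Sigma$ the space $\cL_v(M)((T))$ is isotropic. The pairing on $\bH_p(M)$ is perfect, and if $W\subset M$ is a $G_\Q$-stable line then $\bH_p(W)$ is its own orthogonal complement. Composing $c\mapsto c^\tau$ with inversion on $\Gamma$ gives a semilinear involution $c\mapsto\bar c$ of $\bH(M)$, which preserves $\bS(M)$ and $\bR(M)$.

\subsection{Control Theorems}

\begin{proposition}\label{control}
We have $(\Rinf[p^m])^\natural=\bR(E[p^m])$. Hence $\Rinf$ is $\Lambda$-cotorsion if and only if $\len\bR(E[p^m])$ is bounded, and this length then equals $\mu(E)$ for large $m$.
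\end{proposition}

\begin{proof}
The group $H^1(G_S(K_\infty),E[p^m])$ maps onto $H^1(G_S(K_\infty),E[p^\infty])[p^m]$ with finite kernel. The preimage of the fine Selmer group is cut out by the kernels of the corresponding local maps. Above $v\in\Sigma$ these kernels are $\cL_v(E[p^m])$. There are finitely many other primes above $S$, and at each of them the kernel is finite. Now apply $\natural$. The last assertion follows from the structure theorem for $\Lambda$-modules.
\end{proof}

\begin{proposition}\label{euler}
Let $\psi:E\to E'$ have degree $p^d$ and kernel $A$, and let $A'$ be the kernel of the dual isogeny. Then
$$\len\bR(A)-\len\bS(A')=t(E')-t(E)-d.$$
In particular $\dim_k\bS(E[p])=\dim_k\bR(E[p])+2$.
\end{proposition}

\begin{proof}
Up to inversion on $\Gamma$, the two groups are dual Selmer groups. We use the Greenberg--Wiles formula \cite[8.7.9]{NSW}. It holds for $\mathbf A$, as one sees by applying it to $A[[T]]/T^n$, dividing by $n$ and letting $n\to\infty$. The complex place contributes $-d$. A prime $v\in\Sigma$ contributes $\len\cL_v(A)-\len A(K_v)$, which is $\ord_p(c_v(E')/c_v(E))$ by \cite[Lemma 3.8]{Sc}. All other terms vanish.
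\end{proof}

Since $\bR(A)\subseteq\bR(E[p^d])$, this already gives the lower bound for $\mu(E)$.

\section{Heegner Points on Shimura Curves}

\subsection{Quaternion algebras}
Fix a prime $\ell_0\nmid Np$ that splits in $K$. Every quaternion algebra $B/\Q$ below contains $K$ and is split at the finite primes outside $\Sigma$. Let $G_B$ be the algebraic group $B^\times/\Q^\times$ and $\widehat G_B$ its group of finite adelic points. We identify $B_p$ with $\End_{\Q_p}(K_p)$, $M_2(\Z_p)$ with $\End_{\Z_p}(\cO_p)$, and $K\otimes\Q_{\ell_0}$ with the diagonal matrices. A compact open subgroup $U=\prod U_v$ of $\widehat G_B$ is \emph{admissible} if
\begin{itemize}
\item $U_v$ contains the image of $K_v^\times$ for $v\in\Sigma$, and of $(\cO_K\otimes\Z_v)^\times$ for the other $v\neq p$;
\item $U_p$ is the image of $1+p^rM_2(\Z_p)$ for some $r\geq1$;
\item $U_{\ell_0}$ is the image of $\Gamma_0(\ell_0^2)\subset GL_2(\Z_{\ell_0})$.
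\end{itemize}
As $U_p$ is torsion-free, so are the arithmetic groups attached to $U$. The \emph{norm} of $g\in\widehat G_B$ is the class of $\Nrd g$ modulo $\Q_{>0}^\times$, squares and $\Nrd U$.

Put $u_j=\left(\begin{smallmatrix}1&j/\ell_0\\0&1\end{smallmatrix}\right)\in SL_2(\Q_{\ell_0})$ for $0\leq j<\ell_0$. Then $U'=\bigsqcup_j u_jU$ is a group. A function $\phi$ on $\widehat G_B/U$ is \emph{depleted} if $\sum_j\phi(gu_j)=0$ for all $g$.

If $B$ is definite, put $\cX_B=G_B(\Q)\backslash\widehat G_B/U$. If $B$ is indefinite, let $X=X_U$ be the (compactified) Shimura curve over $\Q$ and $J$ its Jacobian. The geometric components of $X$ are indexed by norms, and $G_\Q$ permutes them transitively. Each $g\in\widehat G_B$ gives a CM point $[g]\in X$. We identify $\Gal(K^{ab}/K)$ with $\hK/K^\times$ in such a way that $\sigma[g]=[\sigma g]$. With $\pr:X_U\to X_{U'}$ the projection, define
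$$\dd:X\to J,\qquad \dd(x)=\ell_0x-\pr^*\pr_*x.$$
Then $\sum_j\dd(xu_j)=0$ for points $x$ at infinite level.

Let $H$ be the abelian extension of $K$ cut out by $\widehat\Q^\times$ and the local groups in the first condition above. It is a finite extension of $K_\infty$; put $\Delta=\Gal(H/K_\infty)$. The points of
$$\cC=\{[g]: g\in\hK G_B(\Q_p)\}$$
are defined over $H$. Projection to the $p$-component defines a homomorphism
$$\nu:\hK/K^\times\to K_p^\times/K^\times\Q_p^\times,$$
which factors through $\Gal(H/K)$. Its kernel there is the image of the prime-to-$p$ ideles, which is the free abelian group on the split primes other than $p$. So $\nu$ is injective on $\Delta$. We call $\gamma$ \emph{generic} if $\nu(\gamma)$ has infinite order. The elements $\gamma^i\delta$ ($i\in\Z$, $\delta\in\Delta$) then have distinct images under $\nu$. The non-generic elements have countable image in $\Gamma$.

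\begin{lemma}\label{CVlemma}
Let $B$ be definite, $g\in\widehat G_B$, and let $\phi$ be a depleted function from $\cX_B$ to a finite abelian $p$-group. Let $\sigma_1,\dots,\sigma_s\in\hK$ have distinct images under $\nu$, and let $a_i\in\Z_p$ with $a_1$ a unit. If $\sum a_i\phi(\sigma_iy)=0$ for all $y\in\hK gG_B(\Q_p)$, then $\phi$ vanishes at every point having the same norm as such a $y$.
\end{lemma}

\begin{proof}
Cornut and Vatsal \cite[Corollary 2.10]{CV} prove the following. For all but finitely many $y\in K^\times\backslash\widehat G_B/U$ in the image of a given $G_B(\Q_p)$-orbit, the set $\{(\sigma_i\sigma y)_i:\sigma\in\hK\}\subseteq\cX_B^s$ is a union of fibres of the norm map on $\cX_B^s$. Moving $y$ by $SL_2(\Q_p)$, we avoid the exceptions without changing its norm. Take $\sigma=\sigma_1^{-1}$ and vary the first coordinate only. This shows that $\phi$ is constant on the points with the same norm as $y$. Since $\phi$ is depleted, $\ell_0$ kills the constant.
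\end{proof}

\subsection{The Heegner classes}
Let $\pi$ be the automorphic representation attached to $E$. By the theorem of Tunnell and Saito \cite{Tu,Sa}, for each $v\in\Sigma$ there is exactly one quaternion algebra over $\Q_v$ on which $\pi_v$ has a Jacquet--Langlands transfer with a nonzero $K_v^\times$-fixed vector. Let $B_0$ be the algebra with these completions. We say that we are in \emph{case I} if $B_0$ is indefinite, and in \emph{case II} if it is definite.

The spaces of $U_{\ell_0}$- and $U'_{\ell_0}$-fixed vectors in $\pi_{\ell_0}$ have dimensions $3$ and $2$. So for some admissible $U_0\subset\widehat G_{B_0}$, the transfer of $\pi$ to $B_0$ has a nonzero $U_0$-fixed vector killed by $\sum u_j$. Fix $U_0$. Let $S_0$ be the set of primes that divide $Nd_Kp\ell_0$ or at which $U_0$ is not hyperspecial. In case II we also fix a depleted function $\varphi:\cX_{B_0}\to\Z$ in the transfer of $\pi$, scaled to be nonzero modulo $p$.

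For a point $P$ of $J$, write $c_P$ for its Kummer class with values in $T_pJ$. Given a $G_\Q$-homomorphism $\xi:T_pJ\to A$ to a finite module, put
$$\Theta(x)=\xi(c_{\dd(x)}).$$
These classes are the fibres of an \'etale $A$-torsor $\Theta$ on $X$. We write $\Fr_\ell\in G_\Q$ for a Frobenius element at $\ell$, and $\sigma_\ell$ for a generator of tame inertia.

\begin{proposition}\label{construction}
For each $m\geq1$ there are an indefinite $B$, an admissible $U$, a $G_\Q$-stable lattice $\cT\subset V_pE$ and a $G_\Q$-homomorphism $\xi:T_pJ\to\cT/p^m$ as follows.
\begin{enumerate}[(I)]
\item In case I, $(B,U,\cT)=(B_0,U_0,T_pE)$. The map $\xi$ is induced by a homomorphism $f:J\to E$, independent of $m$, such that $f\circ\dd$ is finite.
\item In case II, $(B,U)$ agrees with $(B_0,U_0)$ at all finite primes except one inert prime $q\notin S_0$, and $\Fr_q$ acts on $\cT/p^m$ as $\tau$. For every $g\in\widehat G_B$ the element $\Theta([g])(\sigma_q)$ lies in the $(-1)$-eigenspace of $\tau$, and a fixed linear form $\cT/p^m\to\Z/p^m$ sends it to $\ell_0\varphi(g^{(q)})$. Here $g^{(q)}$ is the prime-to-$q$ part of $g$.
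\end{enumerate}
\end{proposition}

\begin{proof}
In case I, $\Hom_\Q(J,E)\otimes\mathbb C$ is the space of $U$-fixed vectors in the transfer of $\pi$ \cite[Chapter 3]{YZZ}. So there is an $f\neq0$ with $f\circ\pr^*=0$. Then $f\circ\dd$ induces $\ell_0f$ on $J$. It is therefore non-constant on one geometric component, and hence on all.

In case II, let $R$ be the image of $\rho_E:\Z_p[G_\Q]\to\End(V_pE)$, an order in $M_2(\Q_p)$. Choose a commutator $w=yz-zy$ in $\Z_p[G_\Q]$ with $\tr\rho_E(w^2)\neq0$, and let $m'=m+\ord_p\tr\rho_E(w^2)$. Choose an inert $q\notin S_0$ with $\rho_E(\Fr_q)\equiv\rho_E(\tau)$ modulo $p^{m'}R$. Then $a_q\equiv q+1\equiv0\pmod{p^{m'}}$. Let $B$ be obtained from $B_0$ by changing the invariants at $q$ and $\infty$, and take $U_q=G_B(\Q_q)$.

We use the \v{C}erednik--Drinfeld theorem and its description of CM points (\cite{BC}, \cite[\S5]{BD1}, \cite[\S1]{Ne}). For a suitable identification of $B$ with $B_0$ away from $q$, compatible with $K$, it says the following. The curve $X$ is a Mumford curve over $\Q_q$. The dual graph of its regular model has vertex set $\cX_{B_0}$ and adjacency operator $T_q$. The point $[g]\in X(K_q)$ reduces to the component $g^{(q)}$. All of this is compatible with the Hecke operators away from $q$.

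The component group $\Phi$ of $J$ at $q$ is the group of divisors of degree zero on this graph, modulo the image of $T_q-(q+1)$. So $\varphi$ defines a homomorphism $\Phi\to\Z/p^{m'}$. Let $T^t\subset T_pJ$ be the toric part. Then $\Phi\otimes\Z_p=T^t/(\sigma_q-1)T_pJ$. For $P\in J(K_q)$ the class $c_P$ comes from $T^t$, and $c_P(\sigma_q)$ represents the image of $P$ in $\Phi\otimes\Z_p$ \cite{SGA}. Now $\Fr_q$ acts as $q\equiv-1$ on $T^t$ and as $1$ on $T_pJ/T^t$. So there is a projection $T_pJ\to T^t$ commuting with $\Fr_q$ and the Hecke operators. Composing these maps we obtain
$$\lambda':T_pJ\to\Z/p^{m'},\qquad\lambda'\circ\Fr_q=-\lambda',\qquad\lambda'(c_{\dd([g])}(\sigma_q))=\ell_0\varphi(g^{(q)}).$$
It factors through $Q=T_pJ/(p^{m'},T_\ell-a_\ell:\ell\notin S_0\cup\{q\})$.

We now argue as in \cite{BLR}. Let $*$ be the anti-involution of $\Z_p[G_\Q]$ with $g^*=\det\rho_E(g)\,g^{-1}$. By the Eichler--Shimura relation and Chebotarev's theorem, $x+x^*$ acts on $Q$ as $\tr\rho_E(x)$ for every $x$. Let $x\in\ker\rho_E$. On $Q$ we have $x^*=-x$ and $(yx)^*=-yx$, whence $yx=xy^*$ for all $y$. Therefore $yzx=xz^*y^*=zyx$, that is, $wx=0$. Also $w^*=-w$ on $Q$, so $2w^2$ acts as $\tr\rho_E(w^2)$. Hence $p^{m'-m}xQ=0$.

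It follows that $\lambda=\lambda'\bmod p^m$ kills $(\ker\rho_E)T_pJ$. For $\omega\in T_pJ$ we thus have a linear form $x\mapsto\lambda(x\omega)$ on $R/p^m$. It is unchanged when $x$ is replaced by $e_-x$, where $e_-=(1-\tau)/2$. Let $\xi(\omega)$ be its restriction to $e_-R$, and put $\cT=\Hom(e_-R,\Z_p)$. This is isomorphic to a stable lattice in $V_pE$, the map $\xi$ is equivariant, and $\xi(\omega)(e_-)=\lambda(\omega)$. Finally $\Fr_q$ acts on $\xi(T^t)$ as $-1$.
\end{proof}

Fix such data. For a $G_\Q$-quotient $A$ of $\cT/p^m$, let $\cH(A)\subset H^1(K_\infty,A)$ be the $\Lambda$-module generated by the classes $\cores_{H/K_\infty}\Theta(x)$ with $x\in\cC$. They are unramified outside a fixed finite set, so we may define
$$\cV(A)=\cH(A)^\natural\subset\bH(A).$$
By exactness this is the image of $\cV(\cT/p^m)$. No norm relation in the $p$-direction is needed for this definition.

A \emph{Kolyvagin prime} is a prime $\ell\notin S_0$, different from $q$, whose Frobenius in $K(\cT/p^m)/\Q$ is conjugate to $\tau$. For such an $\ell$, define $H(\ell)$ as we defined $H$, with $\Q_\ell^\times(1+\ell\cO_{K_\ell})$ in place of $K_\ell^\times$. Then $H(\ell)/H$ is totally ramified at $\ell$, with cyclic group $G_\ell=\langle\sigma_\ell\rangle$ of order $\ell+1$. The other primes of $\Sigma$ split completely in $H(\ell)/K$.

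For $x=[g]\in\cC$ put $x(\ell)=[gh_\ell]$, where $h_\ell=\mathrm{diag}(\ell,1)\in G_B(\Q_\ell)$. The $G_\ell$-orbit of $x(\ell)$ is the divisor $T_\ell x$. By the Eichler--Shimura congruence, $x(\ell)$ and $\Fr_\ell x$ have the same reduction at $\ell$.

\begin{lemma}\label{derivative}
There is a class $D_\ell(x)\in H^1(H,\cT/p^m)$, unramified outside $S_0$, $q$ and $\ell$, whose restriction to $H(\ell)$ lies in $\Z[G_\ell]\Theta(x(\ell))$, and such that at each prime above $\ell$
$$D_\ell(x)(\sigma_\ell)=\Fr_\ell\Theta(x)(\Fr_\ell^2).$$
\end{lemma}

\begin{proof}
This is Kolyvagin's construction, arranged so that no hypothesis on torsion is needed. Write $\Fr=\Fr_\ell$, and let $c$ be a cocycle for $c_{\dd(x)}$. By Shapiro's lemma $c_{\dd(x(\ell))}$ gives a cocycle $\tilde c:G_H\to T_pJ\otimes\Z[G_\ell]$, which we may choose to have augmentation $T_\ell c$. Since $T_\ell=\Fr+\ell\Fr^{-1}$ on $T_pJ$, we have $\xi\circ T_\ell=0$. So $\xi\circ\tilde c$ has values in $(\cT/p^m)\otimes I$, where $I$ is the augmentation ideal. Let $D_\ell(x)$ be its image under $I\to I/I^2\cong\Z/(\ell+1)$, where $\sigma_\ell-1\mapsto1$. Only the last assertion needs proof.

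Choose a Frobenius $F$ of $K_\ell$ that is trivial on $H(\ell)$. The class $c_{\dd(x(\ell))}$ is unramified at $\ell$, and its value at $F$ is represented by $\Fr c(F)$. So for some $b\in T_pJ\otimes\Z[G_\ell]$,
$$\tilde c(\sigma_\ell)=(\sigma_\ell-1)b,\qquad\tilde c(F)=\Fr c(F)\otimes\textstyle\sum_i\sigma_\ell^i+(F-1)b.$$
Let $\beta$ be the augmentation of $b$. The second equation gives
$$(\Fr^2-1)\beta=(T_\ell-(\ell+1)\Fr)c(F)=-\ell\Fr^{-1}(\Fr^2-1)c(F).$$
As $\Fr^2-1$ is injective on $T_pJ$, we get $\beta=-\ell\Fr^{-1}c(F)$. Hence $D_\ell(x)(\sigma_\ell)=\xi(\beta)=\Fr\xi(c(F))$.
\end{proof}

Apply $\natural$ to the $\Lambda$-module generated by the pairs $(\cores\Theta(x),\cores D_\ell(x))$ with $x\in\cC$. Every $\kappa\in\cV(\cT/p^m)$ is the first entry of a pair $(\kappa,\kappa_\ell)$ in the resulting module, and we fix one such pair. It satisfies
\begin{equation}\label{fs}
\kappa_\ell(\sigma_\ell)=\Fr_\ell\kappa(\Fr_\ell^2),
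\end{equation}
where $\Fr_\ell$ acts on the factor $\cT/p^m$ only.

\subsection{Vanishing of the global classes}

\begin{lemma}\label{inert}
If $\cV(A)=0$, then for every CM point $x=[g]$ the image of $\Theta(x)$ in the cohomology of $A$ is locally trivial above almost all Kolyvagin primes.
\end{lemma}

\begin{proof}
Let $\ell$ be a Kolyvagin prime and fix a place of $\overline\Q$ above it. The supersingular points of $X$ are rational over $\F_{\ell^2}$. They form the set $\cX_{B'}$, where $B'$ is obtained from $B$ by changing the invariants at $\ell$ and $\infty$. If $g_\ell\in U_\ell$ then $[g]$ reduces to $g^{(\ell)}$, and geometric components correspond to norms (\cite[\S3]{CV}, \cite[\S1]{Ne}). The torsor $\Theta$ extends to the smooth model of $X$. So it defines a depleted function $\phi:\cX_{B'}\to H^1(\F_{\ell^2},A)=A$, which computes the localisations of the classes $\Theta([g])$.

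The finite module $\cH(A)$ is fixed by some generic $\gamma$. Hence $\sum_{\delta\in\Delta}(\phi(\gamma\delta y)-\phi(\delta y))=0$ for $y\in\hK G_{B'}(\Q_p)$. By lemma \ref{CVlemma}, $\phi$ vanishes on the component containing $[1]$. This holds at every place above $\ell$, and $G_\Q$ is transitive on components. So $\phi=0$ at every such place.
\end{proof}

\begin{lemma}\label{cheb}
There is a generic $u\in G_K$, independent of $m$, such that no eigenvalue of $\rho_E(u)$ is a root of unity and $Z=u^2-\tr\rho_E(u)\,u+1$ has the following property. Let $F\supseteq K$ be contained in the union of the ring class fields, and let $c\in H^1(F,A)$ be locally trivial above almost all Kolyvagin primes. Then $Zc$ restricts to zero over $F(\cT/p^m)$.
\end{lemma}

\begin{proof}
Take $u=\tau'\tau$ with $\tau'=h\tau h^{-1}$ and $h\in G_{K(E[p])}$. Then $\nu(u)=\nu(h)^2$. Also $\rho_E(u)$ has determinant $1$ and is congruent to $1$ modulo $p$, so it suffices to make its trace different from $2$. In an eigenbasis for $\tau$, the trace is $2$ exactly when $\rho_E(h)$ is upper or lower triangular. But no eigenline of $\tau$ is stable under an open subgroup. This follows from Serre's open image theorem if $E$ has no CM, and in the CM case $\tau$ interchanges the two stable lines. So the trace differs from $2$ on a nonempty open set of $h$, and this set contains generic elements.

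Let $g\in G_{F(\cT/p^m)}$. By Chebotarev's theorem $c((\tau g)^2)=0$, so $c(\tau g\tau)=-c(g)$. The same holds for $\tau'$. Therefore $(uc)(g)=u\cdot c(g)$, and we conclude by the Cayley--Hamilton theorem.
\end{proof}

\begin{proposition}\label{global}
\leavevmode
\begin{enumerate}[(a)]
\item There is an $m_0$, independent of $m$, such that $\cV(\cT/p^{m_0})\neq0$ when $m\geq m_0$.
\item If $\cV(A)=0$, then every $\kappa_\ell$ has zero image in $\bH(A)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) In case I, suppose that $\cV(T_pE/p^m)=0$ for all $m$. Let $x\in\cC$ be defined over a finite extension $F\subset H$ of $K$, and put $P=f(\dd(x))$. By the two lemmas, $Z$ kills the Kummer class of $P$ over $F(E[p^\infty])$. The group $H^1(F(E[p^\infty])/F,V_pE)$ vanishes, because the Galois group contains nontrivial scalars. So $ZP=0$ in $E(F)\otimes\Q_p$. As $u$ acts on this space with finite order, $Z$ is invertible on it, and $P$ is torsion. But $E(H)$ has finite torsion, since every prime of $\Sigma$ splits completely in $H/K$. This is impossible, as $\cC$ is infinite and $f\circ\dd$ is finite.

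In case II we take $m_0=1$. If $\cV(\cT/p)=0$, then modulo $p$ every $Z\Theta([g])$ is unramified at $q$. By proposition \ref{construction},
$$\varphi(u^2g)-\tr\rho_E(u)\varphi(ug)+\varphi(g)\equiv0\pmod p$$
for all $g$ with $g_q\in U_{0,q}$. Such $g$ represent all norms. So lemma \ref{CVlemma} gives $\varphi\equiv0$, a contradiction.

(b) The Kolyvagin primes other than $\ell$ split completely in $H(\ell)/K$. By lemmas \ref{derivative} and \ref{inert}, each class $\cores D_\ell(x)\in H^1(K_\infty,A)$ is locally trivial above almost all of them. So $Z$ maps the module these classes generate into the finite kernel of restriction to $K_\infty(\cT/p^m)$. The image of $Z$ in $\Lambda$ is nonzero modulo $p$, so it is a unit in $(\Z/p^m)((T))$.
\end{proof}

\subsection{Vanishing of the local classes at $p$}

\begin{theorem}\label{local}
If $\cV(A)$ has zero image in $\bH_p(A)$, then so does every $\kappa_\ell$.
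\end{theorem}

The proof takes up the rest of this section. Fix an embedding $\overline\Q\subset\overline\Q_p$, and let $v$ be the valuation with $v(p)=1$. Let $\widetilde X$ and $Y$ be the limits, over all levels away from $p$, of the curves with level $U_p$ and $PGL_2(\Z_p)$ at $p$. The prime-to-$p$ part $G^{(p)}$ of $\widehat G_B$ acts on both. The tower $Y$ has a smooth model, with special fibre $\overline Y$. The non-cuspidal geometric points of $\overline Y$ classify abelian surfaces with quaternionic multiplication and prime-to-$p$ level structure, up to prime-to-$p$ isogeny and scalars.

Call a valuation on the function field of a component of $\widetilde X_{\overline\Q_p}$ \emph{ordinary} if it extends $v$ and is centred at a generic point of $\overline Y_{\overline\F_p}$. The group $SL_2(\Q_{\ell_0})$ preserves each geometric component of $Y$ and has no proper subgroup of finite index. So it fixes every ordinary valuation. We shall show that the hypothesis forces $\Theta$ to be unramified at the ordinary valuations, and that this implies the conclusion.

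Choose $a\in B_p^\times$ with $a^n\cO_p=\Z_p+p^n\cO_p$ for all $n\geq0$. Then $G_B(\Q_p)$ is the union of the sets $K_p^\times a^nPGL_2(\Z_p)$. The inertia group of $K$ at our place acts on CM points through a surjection onto $\cO_p^\times/\Z_p^\times$. Let $L_0\subset\overline\Q_p$ be its fixed field, and let $L_n/L_0$ correspond to $1+p^n\cO_p$, with degree $e_n$. The field $L_n$ is the maximal unramified extension of the completion $L_n^0$ of the ring class field of conductor $c_0p^n$, for any fixed and sufficiently divisible $c_0$ prime to $p$. The residue fields of the $L_n^0$ are bounded. We use two known facts.
\begin{enumerate}
\item[(G)] For $g\in\hK G^{(p)}$ and $n\geq1$, the point $[ga^n]\in Y(L_n)$ is a quasi-canonical lifting of level $n$. So, at any small finite level, a local parameter over $\Z_p^{ur}$ at its reduction takes as its value a uniformiser of $L_n$. This is \cite[Proposition 5.3]{Gr} if $p$ is not split, and Serre--Tate theory if it is.
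\item[(T)] For a finite extension $F/\Q_p$, the valuation of the different of $FL_n/L_n$ tends to $0$, and that of $FL_n/FL_0$ tends to infinity \cite[\S3]{Ta}.
\end{enumerate}

Take a non-principal ultrafilter on the integers $n>r$. Let $\KK$ be the union, over finite $F/\Q_p$, of the ultraproducts of the fields $FL_n$. The sequences $(y_n)$ with $\lim v(y_n)\geq0$ form a henselian valuation ring of $\KK$. Let $\bk\supset\overline\F_p$ be its residue field. For $g\in\hK G^{(p)}$ and $b\in PGL_2(\Z_p)$, the points $[ga^{n-r}b]\in\widetilde X(L_n)$ define a point $x(g,b)\in\widetilde X(\KK)$. Right translation by $b^{-1}a^r$ gives a map $\widetilde X\to Y$ which sends it to $([ga^n])_n$. Let $z(g)\in\overline Y(\bk)$ be the reduction of this last point.

\medskip\noindent\emph{Step 1. The space $\Omega^1_{\bk}$ has dimension one, and is spanned by $d\bar t$ for a coordinate $\bar t$ of $z(g)$.}

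At a fixed level the reductions of the points $[ga^n]$ lie in a finite set. So they are constant along the ultrafilter, and as the level varies they define a specialisation $z_0(g)\in\overline Y(\overline\F_p)$ of $z(g)$. Let $t$ be a local parameter there, with values $t_n$ as in (G).

Suppose that $\bar t\in\bk^p$. Then for some $F$ and some rational $0<\varepsilon\leq1$, the element $t_n$ is a $p$-th power modulo $p^\varepsilon$ in $FL_n$, along the ultrafilter. So $dt_n\in p^\varepsilon\Omega_n$, where $\Omega_n$ is the module of differentials of $\cO_{FL_n}$ over $\cO_{FL_0}$. Since $\cO_{L_n}=\cO_{L_0}[t_n]$, the different of $FL_n/L_n$ kills $\Omega_n/(dt_n)$, and hence $\Omega_n/p^\varepsilon$. But $\Omega_n$ is cyclic, with annihilator the different of $FL_n/FL_0$. This contradicts (T), so $d\bar t\neq0$. On the other hand, each ring $\cO_{FL_n}/p$ is spanned over its $p$-th powers by the first $p$ powers of a uniformiser. So $\dim\Omega^1_\bk\leq1$.

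In particular $z(g)$ is generic. The same argument with $n-r$ in place of $n$ shows that $x(g,b)$ embeds the function field of a component of $\widetilde X_{\overline\Q_p}$ in $\KK$ and induces an ordinary valuation on it. The residue field of that valuation is algebraic over $\overline\F_p(\bar t)$. It is separable, because $\bar t\notin\bk^p$. So its differentials inject into $\Omega^1_\bk$.

\medskip
For a $p$-unit $\alpha\in K^\times$, an element $s_\alpha$ of inertia with image $\alpha^{-1}\in\cO_p^\times/\Z_p^\times$ acts on $\bk$, and
$$s_\alpha z(\sigma)=z(\sigma)\alpha^{(p)}\qquad(\sigma\in\hK).$$
Fix a small level away from $p\ell_0$. Fix a generator $\alpha$ of a positive power of a prime above $\ell_0$ that lies in this level subgroup. Let $C\subset\bk$ be the fixed field of $s_\alpha$. Let $\sigma_1,\dots,\sigma_s\in\hK$ have distinct images under $\nu$, and put $z_i=z(\sigma_i)$.

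\medskip\noindent\emph{Step 2. The residue fields of $z_1,\dots,z_s$ generate a field of transcendence degree $s$ over $C$.}

A generic geometric point of $\overline Y$ has trivial stabiliser in $G^{(p)}$. So $z_i$ has an infinite $s_\alpha$-orbit at finite level, and is transcendental over $C$.

Next we show that the surfaces attached to $z_1$ and $z_2$ are not isogenous, compatibly with $B$. They are ordinary. So otherwise, after possibly interchanging them, $z_2$ is obtained from $z_1h$, for some $h\in G^{(p)}$, by a non-negative power of Frobenius. By step 1 this power is zero. Applying $s_\alpha$ shows that $h$ commutes with $\alpha^{(p)}$, so $h$ is a prime-to-$p$ idele of $K$. Write the $p$-component of $\sigma_2/\sigma_1$ as an element of $K^\times$ times a unit $y\in\cO_p^\times$. Letting $y$ act through inertia, we find $yz_1=z_1h'$ for another prime-to-$p$ idele $h'$.

Inertia fixes $z_0(\sigma_1)$, so both $\alpha^{(p)}$ and $h'$ fix this point. Up to scalars they therefore come from prime-to-$p$ quasi-isogenies of the corresponding surface. Its algebra of $B$-linear endomorphisms is an imaginary quadratic field or a quaternion algebra. It contains $\Q(\alpha/\bar\alpha)=K$, and $K$ is its own centraliser there. Hence $h'=\beta^{(p)}$ for a $p$-unit $\beta\in K^\times$. Then $y\beta$ fixes $z_1$, that is, $\lim v((y\beta)t_n-t_n)>0$. But a nontrivial element of $\cO_p^\times/\Z_p^\times$ lies outside some higher unit group. By local class field theory its lower ramification number in $L_n/L_0$ is bounded, so it moves $t_n$ by an element of valuation $O(1/e_n)$. Thus $y\beta\in\Z_p^\times$ and $\nu(\sigma_1)=\nu(\sigma_2)$, a contradiction. The same applies to every pair $z_i,z_j$.

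Consider the geometric $\ell_0$-adic monodromy group of the $s$ surfaces, over the field generated by $C$ and the $z_i$ at finite level. Its projection to each factor of $SL_2(\Z_{\ell_0})^s$ is open. If the group itself were not open, Goursat's lemma for its Lie algebra would make two of the rational Tate modules isomorphic over an open subgroup. Over a finitely generated field of definition they would then differ by a character, which is quadratic by comparison of determinants. Zarhin's isogeny theorem \cite{Za} would give an isogeny, which we have excluded. So the group is open.

Now take infinite level at $\ell_0$ and the fixed level elsewhere. Let $\mathcal Z$ be the Zariski closure over $C$ of $(z_1,\dots,z_s)$. Its stabiliser in $PGL_2(\Q_{\ell_0})^s$ contains the monodromy group and, because of $s_\alpha$, the element $(\alpha,\dots,\alpha)$. Conjugating small upper and lower unipotent matrices by powers of $\alpha$ gives all of them. So $\mathcal Z$ is stable under $SL_2(\Q_{\ell_0})^s$. Its image at finite level then contains a product of $s$ infinite sets, and has dimension $s$.

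\medskip
Fix $b$. Let $\cF_i\subset\KK$ be the henselisation of the valued function field attached to $x(\sigma_i,b)$, and $\bk_i\subset\bk$ its residue field. The group $SL_2(\Q_{\ell_0})$ acts on both.

\medskip\noindent\emph{Step 3. Let $\eta_i\in\Omega^1_{\bk_i}$ satisfy $\sum_ju_j^*\eta_i=0$. If $\sum_i\eta_i=0$ in $\Omega^1_\bk$, then every $\eta_i$ is zero.}

The Kodaira--Spencer isomorphism turns the square of the Hasse invariant into a nonzero $G^{(p)}$-invariant rational section $\mathfrak h$ of $(\Omega^1_{\overline Y})^{\otimes(p-1)}$ (see \cite{DT}). Let $\mathfrak h_i$ be its pullback by $z_i$. It is nonzero by step 1 and fixed by $s_\alpha$, so $\mathfrak h_i/\mathfrak h_1\in C^\times$. Put $f_i=\eta_i^{p-1}/\mathfrak h_i\in\bk_i$. The relation says that suitable $(p-1)$-th roots of the elements $f_i\mathfrak h_i/\mathfrak h_1$ have sum zero. By step 2 each $f_i$ lies in $\overline\F_p$. So $SL_2(\Q_{\ell_0})$ acts on $\eta_i$ through a character, which must be trivial. Then $\ell_0\eta_i=0$.

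\medskip\noindent\emph{Step 4. Under the hypothesis of the theorem, the $A$-torsor $\Theta$ is unramified at every ordinary valuation.}

The localisation of $\cH(A)$ at $p$ is finite. Let $F/\Q_p$ be a finite Galois extension containing $K$ and trivialising $A$. Choose a generic $\gamma$ in the inertia group of $F$ which fixes that localisation. For $x=[a^{n-r}b]$, the homomorphism
$$(\gamma-1)\sum_{\delta\in\Delta}\Theta(\delta x):G_{FL_n}\to A$$
vanishes over $FL_\infty$, where $L_\infty=\bigcup L_n$. Since $FL_\infty/FL_0$ is abelian, it is killed by $\gamma-1$. Let the $\sigma_i$ be lifts of the elements $\delta,\gamma\delta,\gamma^2\delta$ ($\delta\in\Delta$), with $\sigma_1=1$. Let $\theta_i:G_{\cF_i}\to A$ be defined by $\Theta$. We have shown that $\sum a_i\theta_i=0$ on $G_\KK$, with $a_i\in\{1,-2\}$.

Suppose that some $\theta_i$ is ramified. Choose a character $\chi$ of $A$ whose restriction to the subgroup generated by the images of inertia has order exactly $p$. The unramified characters of $G_{\cF_i}$ form a $p$-divisible group, since $\bk_i$ has characteristic $p$. So $a_i\chi\theta_i$ is the sum of an unramified character and a character $\theta_i'$ killed by $p$. At least one $\theta'_i$ is ramified. On the other hand $\sum_i\theta_i'$ is unramified on $\KK$, and $\sum_ju_j^*\theta'_i$ is unramified on $\cF_i$.

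We view these characters as Kummer classes and use the usual filtration, whose graded pieces give Kato's refined Swan conductor. Let $P_0$ be the group of classes of units $y$, and put $\eta_0(y)=d\bar y/\bar y$. For rational $0<\rho<p/(p-1)$, let $P_\rho$ be the group of classes of elements $1+p^\rho y$ with $y$ integral, and put $\eta_\rho(1+p^\rho y)=d\bar y$. If one of these elements is a $p$-th power, then so is $\bar y$. Thus $\eta_\rho$ is a well-defined homomorphism on $P_\rho$, compatible with extension of valued fields. It kills $P_{\rho'}$ for $\rho'>\rho$, and it kills the unramified classes.

The fields $\cF_i$ are defectless and have divisible value group. By the normal form for extensions of degree $p$ \cite[\S4]{Ku}, every ramified class over $\cF_i$ lies in some $P_\rho$ and has $\eta_\rho\neq0$. Take the least $\rho$ that occurs for the $\theta_i'$. The forms $\eta_\rho(\theta_i')$ then contradict step 3.

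So $\Theta$ is unramified at the valuation of $x(1,b)$ for every $b$. Take the ultrafilter to be supported on $n\equiv r\pmod2$. As $b$ varies we obtain, up to the action of $U^{(p)}$, all ordinary valuations above the component of $X_{U^{(p)}PGL_2(\Z_p)}$ that contains $[1]$. The embedding $\overline\Q\subset\overline\Q_p$ was arbitrary, and $G_\Q$ is transitive on components. This proves the claim.

\medskip\noindent\emph{Step 5. End of the proof.}

Fix $\sigma\in\hK$ and $b$, and put $y_n=[\sigma h_\ell a^{n-r}b]$. We claim that the Galois module generated by $\Theta(y_n)\in H^1(L_n^0,A)$ has bounded order. If not, choose the ultrafilter so that the order tends to infinity along it.

By step 4, over the function field attached to $x(\sigma h_\ell,b)$ the algebra of the torsor $\Theta$ is generated by a root of a monic polynomial with integral coefficients and unit discriminant. This presentation is defined at finite level, over a finite Galois extension $F/\Q_p$ that trivialises $A$. If $\phi$ is a unit for the valuation, its residue is nonzero and algebraic over $\overline\F_p(\bar t)$. So along the ultrafilter $v(\phi(y_n))$ is a fixed rational multiple of $v(t_n)$. Specialise the polynomial at $y_n$, and multiply the root by a fixed power of $t_n$ to make it integral. We find that the extension of $FL_n^0$ cut out by $\Theta(y_n)$ has discriminant of valuation $O(1/e_n)$. Its conductor exponent is therefore bounded. The residue fields are bounded too. By local class field theory, the homomorphisms $G_{FL_n^0}\to A$ with such a conductor form a Galois-stable group of bounded order. The kernel of restriction to $FL_n^0$ is also bounded, and the claim follows.

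There are finitely many $b$ modulo $U_p$, and finitely many primes of $H(\ell)$ above $p$. The abelian group $\Gal(H(\ell)/K)$ is topologically finitely generated. So a single open subgroup fixes the localisations at $p$ of all $\Theta(x(\ell))$ with $x\in\cC$. The kernel of local restriction from $H$ to $H(\ell)$ is finite. Hence a fixed power of $T$ kills the localisations at $p$ of all the classes $\cores D_\ell(x)$. Applying $\natural$ proves theorem \ref{local}. \qed

\section{Proofs of Main Theorems}

We first choose $m$ and a lattice. Up to homothety $V_pE$ has finitely many $G_\Q$-stable lattices. So there is an $m_1$ such that, for stable lattices $\cT_0\subseteq\cT$, the condition $\cT_0\not\subseteq p^{m_0}\cT$ implies $\cT_0\supseteq p^{m_1}\cT$. There is also an $m_2\geq1$ such that $p^{m_2-1}$ kills the finite group $H^2(K_v,\cT_0)$ for every stable $\cT_0$ and every $v\in\Sigma\cap S_0$. Apply proposition \ref{construction} with $m=m_0+m_1+m_2$.

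As $\bH$ is left exact, there is a smallest stable lattice $\cT_0$ between $p^m\cT$ and $\cT$ with $\cV(\cT/\cT_0)=0$. By proposition \ref{global} it contains $p^{m_1}\cT$, and all the classes $\kappa$ and $\kappa_\ell$ lie in $\bH(\cT_0/p^m\cT)$. Let $E_0$ be the curve isogenous to $E$ with Tate module $\cT_0$. Put $M=E_0[p]$, and let $M^\pm$ be the eigenlines of $\tau$. From now on $\kappa$ and $\kappa_\ell$ denote the images of these classes in $\bH(M)$, and $\cV\subset\bH(M)$ is the space of all $\kappa$. They have the following properties.
\begin{enumerate}[(P1)]
\item $\cV\not\subseteq\bH(W)$ for every $G_\Q$-submodule $W\neq M$. This is the minimality of $\cT_0$.
\item If $W\subseteq M$ is a $G_\Q$-submodule and $\cV$ localises into $\bH_p(W)$, then so does every $\kappa_\ell$. This is theorem \ref{local} for the quotient of $\cT$ by the preimage of $W$ in $\cT_0$.
\item The classes $\kappa$ lie in $\cL_v(M)((T))$ at every $v\in\Sigma$ other than $q$, and so do the $\kappa_\ell$ if also $v\neq\ell$.
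\end{enumerate}
For $v\notin S_0$, (P3) holds because the classes are unramified. For $v\in S_0$, note that they lift to $\cT_0/p^{m_2}$. By the choice of $m_2$, the image of $H^1(K_v,\cT_0/p^{m_2})$ in $H^1(K_v,M)$ equals that of $H^1(K_v,\cT_0)$, which is $\cL_v(M)$.

Write $\bS=\bS(M)$ and $\bR=\bR(M)$. In case I put $\bS'=\bS$. In case II let $\bS'$ be the subspace, of codimension at most one, defined by $c(\Fr_q^2)\in M^-\otimes k$. Put $\bR'=\bR\cap\bS'$. Both spaces are stable under $c\mapsto\bar c$. For $c\in\bS'$, proposition \ref{construction} gives $[\kappa,c]_q=[\kappa_\ell,c]_q=0$. So by (P3) and reciprocity,
\begin{equation}\label{rec}
[\kappa,c]_p=0,\qquad[\kappa_\ell,c]_\ell+[\kappa_\ell,c]_p=0\qquad(c\in\bS').
\end{equation}

\begin{proposition}\label{koly}
Let $\cS$ be $\bR'$ or $\bS'$. Suppose that $\cS\neq0$, and that $[\kappa_\ell,c]_p=0$ for all $\kappa_\ell$ and all $c\in\cS$. Then $\cS=\cV$, and this space has dimension one.
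\end{proposition}

\begin{proof}
Let $\mathcal K=K_\infty(\cT/p^m)$. A central element of $\Gal(\mathcal K/K)$ acts on $\mathbf M$ by a scalar other than $1$. So restriction to $G_{\mathcal K}$ is injective on $\bH(M)$, and on the cohomology of every quotient of $\mathbf M$.

Let $\kappa\in\cV$ and $c\in\cS$. Put $\phi=(\kappa,c)$, and consider the quadratic form $Q(x,y)=e(x,y)$ on $\mathbf M^2$. By \eqref{fs} and \eqref{rec}, $Q(\phi(\Fr_\ell^2))=0$ for all Kolyvagin primes. By Chebotarev's theorem and continuity,
$$Q\big(\phi(g)+\phi(\tau g\tau)\big)=0\qquad(g\in G_{\mathcal K}).$$
Conjugating $g$ by $\gamma\in G_{K(\cT/p^m)}$ multiplies the two summands by $\Psi(\gamma)^{-1}$ and $\Psi(\gamma)$. Since $\Psi(\gamma)$ takes infinitely many values, $Q(\phi(g))=0$. By polarisation, $Q$ vanishes on the $k$-span of $\phi(G_{\mathcal K})$.

Suppose that the values of $\kappa$ on $G_{\mathcal K}$ span $\mathbf M$. Then the span of $\phi(G_{\mathcal K})$ is the graph of an endomorphism of $\mathbf M$ for which every vector is an eigenvector. So $c\in k\kappa$. The same holds with $\kappa$ and $c$ interchanged. Since $\cV$ and $\cS$ are nonzero, we are done if either contains a class whose values span $\mathbf M$.

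Otherwise the values of all nonzero classes in $\cV$ and $\cS$ span one and the same $G_K$-stable line $\mathbf W\subset\mathbf M$. If $\mathbf W=W\otimes k$ with $W\subset M$, then $W$ is also stable under $\tau$, because $\cS$ is stable under $c\mapsto\bar c$. This contradicts (P1).

So $\mathbf W$ is not defined over $\F_p$. As $\F_p$ is algebraically closed in $k$, the group $G_K$ acts on $M$ by a scalar character $\chi$. A nonzero $c\in\cS$ then has the form $w\otimes c_1$, with $w\in\mathbf W$ and $c_1\in\bH(\F_p(\chi))$. We claim that $M\otimes c_1\subseteq\cS$. This is a contradiction, since these classes do not all take values in $\mathbf W$.

Let $v\in\Sigma$. If $\chi$ is nontrivial at $v$, then $H^1(K_v,M)=0$. If it is trivial, then $M\subset E_0(K_v)$, so $E_0$ has good or split multiplicative reduction over $K_v$. In the first case $\cL_v(M)=M\otimes H^1_{ur}(K_v,\F_p)$, and $c_1$ is unramified. In the second case $\cL_v(M)=\mu_p\otimes H^1(K_v,\F_p)$ for the Tate line $\mu_p\subset M$, and this forces $c_1$ to vanish at $v$. The extra condition at $q$ likewise forces $c_1$ to vanish at $q$. Finally, $c_1$ vanishes at $p$ if $c$ does. The claim follows.
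\end{proof}

\begin{lemma}\label{exceptional}
If $\bR\neq0$ then $\bR'\neq0$.
\end{lemma}

\begin{proof}
We may assume that we are in case II. For $c\in\bR$, reciprocity gives $[\kappa,c]_q=0$. So $\bR'=\bR$ if some $\kappa\in\cV$ is ramified at $q$.

Suppose that none is. Then $\cV(\cT/p)$ is unramified at $q$ as well. By proposition \ref{construction}, for some generic $\gamma$ we have
$$\sum_{\delta\in\Delta}\big(\varphi(\gamma\delta y)-\varphi(\delta y)\big)\equiv0\pmod p\qquad(y\in\hK G_{B_0}(\Q_p)).$$
By lemma \ref{CVlemma}, $\varphi(g)\equiv0$ whenever $\epsilon(\Nrd g)\in\epsilon(\Q_p^\times)$. Since $\varphi\not\equiv0$, this has three consequences.
\begin{itemize}
\item The prime $p$ splits in $K$.
\item We have $a_\ell\equiv0\pmod p$ for all inert $\ell\notin S_0$, because $T_\ell$ changes the sign of $\epsilon\circ\Nrd$.
\item $E$ is not split multiplicative over $K_v$ for any $v\in\Sigma$. At such a $v$ the algebra $B_0$ would be ramified, and $B_{0,v}^\times$, whose reduced norm is surjective, would act on $\varphi$ by signs.
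\end{itemize}
If $M$ were reducible, its two characters would be $\chi$ and $\chi\epsilon$. The mod $p$ cyclotomic character would then agree with $\chi^2$ on inertia at $p$, which is impossible. So $M$ is irreducible, hence absolutely irreducible because it is odd, and $M\cong M\otimes\epsilon$. Let $j$ be an automorphism of $M$ that commutes with $G_K$ and anticommutes with $\tau$. Then $j^2\in\F_p^\times$, and $G_K$ acts through $\F_p[j]^\times$, which has order prime to $p$.

It follows that $p\nmid c_v(E_0)$ for all $v\in\Sigma$. Indeed, at a potentially good prime inertia acts on $\cT_0$ through a finite group that acts faithfully on $M$, and so has order prime to $p$. At a potentially multiplicative prime $c_v$ divides $4$. So every $\cL_v(M)$ is the unramified subgroup, and $j$ acts on $\bR$. If $\bR$ were a line, $j$ would act on it by an element of $\F_p^\times$, and could not anticommute with $c\mapsto\bar c$. Hence $\dim\bR\geq2$ and $\bR'\neq0$.
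\end{proof}

\begin{theorem}\label{key}
We have $\bR=0$. Moreover, if $M^-$ is $G_\Q$-stable, then $\bS\cap\bH(M^-)$ has dimension at most one.
\end{theorem}

\begin{proof}
Suppose that $\bR\neq0$. By lemma \ref{exceptional} and proposition \ref{koly}, $\cV=\bR'$. So $\cV$ is trivial at $p$, and by (P2) so is every $\kappa_\ell$. Proposition \ref{koly} now applies to $\bS'$ and gives $\dim\bS'=1$. But $\dim\bS'\geq\dim\bS-1=\dim\bR+1\geq2$ by proposition \ref{euler}. Hence $\bR=0$ and $\dim\bS=2$.

Suppose next that $M^-$ is stable and $\bS\subseteq\bH(M^-)$. Then $\bS'=\bS$. Since $\bR=0$, localisation maps $\bS$ isomorphically onto the two-dimensional space $\bH_p(M^-)$. By \eqref{rec}, $\cV$ localises into the orthogonal complement of this space, which is $\bH_p(M^-)$ itself. By (P2) so does every $\kappa_\ell$. Thus $[\kappa_\ell,c]_p=0$ for all $c\in\bS$, and proposition \ref{koly} gives $\dim\bS=1$, a contradiction.
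\end{proof}

\begin{theorem}\label{main}
The group $\Rinf$ is $\Lambda$-cotorsion. Every isogeny $\psi:E\to E'$ over $\Q$ satisfies $\mu(E)\geq t(E')-t(E)-\ord_p\deg\psi$, and at least one satisfies $\mu(E)\leq t(E')-t(E)$.
\end{theorem}

\begin{proof}
Put $E_-=E_0$. Apply theorem \ref{key} also to the quadratic twist of $E$ by $K$, and twist the resulting curve back. Twisting changes nothing over $K$, but interchanges the eigenlines of $\tau$. We obtain a curve $E_+$, isogenous to $E$ over $\Q$, for which theorem \ref{key} holds with the $(+1)$-eigenline.

Write $T_pE=\cT^+\oplus\cT^-$ under $\tau$. Up to homothety, the stable lattices are the $\cT^+\oplus p^i\cT^-$ with $i$ in an interval containing $0$. Let $E_\pm$ correspond to $i_\pm$.

Suppose that $d=i_-\geq0$. Let $A$ be the kernel of the cyclic isogeny $E\to E_-$ of degree $p^d$, and $A'$ the kernel of its dual. Then $\tau$ acts on $A'$ as $-1$. Since $\bR(E_-[p])=0$, we have $\bR(E_-[p^n])=0$ for all $n$. So $\bR(E[p^n])=\bR(A)$ for $n\geq d$. The module $\bS(A')$ is killed by $p^d$, and by theorem \ref{key} its $p$-torsion has dimension at most one. Hence its length is at most $d$. Propositions \ref{control} and \ref{euler} show that $\Rinf$ is cotorsion and that $\mu(E)\leq t(E_-)-t(E)$.

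If $i_+\leq0$, we argue in the same way with $E_+$.

In the remaining case $i_-<0<i_+$. The kernels of the cyclic isogenies $E\to E_\pm$ then meet trivially. So $\bR(E[p])$ injects into $\bR(E_-[p])\oplus\bR(E_+[p])=0$, and we take $E'=E$.

The lower bound follows from proposition \ref{euler}, because isogenies of degree prime to $p$ do not change $t$.
\end{proof}

The corollary in the introduction follows at once. In its cases (b) and (c), the function $t$ is constant on the isogeny class. Under a parity condition the two bounds decide the conjecture completely.

\begin{corollary}
Let $p\geq5$, and suppose that $E/K$ has split multiplicative reduction at an even number of primes of $\Sigma$. Then conjecture B holds for $E$ if and only if no rational $p$-isogeny $E\to E'$ has $t(E')>t(E)$.
\end{corollary}

\begin{proof}
Only these primes contribute to $t$. A $p$-isogeny changes $\ord_pc_v$ by $+1$ if its kernel is the Tate line $\mu_p$, and by $-1$ otherwise. So an increase in $t$ is by at least $2$, and then $\mu(E)\geq1$.

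Along a cyclic chain of $p$-isogenies, a change of $-1$ at $v$ is always followed by another, because the dual of that step has kernel $\mu_p$. So if no first step increases $t$, then $t(E)$ is maximal and $\mu(E)=0$.
\end{proof}

\section{Examples disproving Conjecture B}

If $E/\Q$ has multiplicative reduction at an inert prime $v$, then the reduction is split over $K_v$ and $c_v=-\ord_vj(E)$. If this number is prime to $p$, then every $p$-isogeny multiplies it by $p$.

\begin{theorem}
\leavevmode
\begin{enumerate}[(a)]
\item For $E:y^2+xy+y=x^3-x$, $K=\Q(\sqrt{-11})$ and $p=3$, we have $\mu(E)\geq1$.
\item For every $K$, every $p\in\{3,5,7,13\}$ and every $n$, there is an elliptic curve $E/\Q$ with $\mu(E)\geq n$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The curve is semistable with discriminant $-2^2\cdot7$, and both $2$ and $7$ are inert in $K$. The point $(0,0)$ has order $3$; let $E'$ be the quotient by it. Then $t(E)=0$ and $t(E')=2$, and theorem \ref{main} applies.

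(b) For $p=5,7,13$ the curve $X_0(p)$ has a rational parameter $h$ for which $hj$ equals, respectively,
\begin{gather*}
(h^2+10h+5)^3,\qquad(h^2+13h+49)(h^2+5h+1)^3,\\
(h^2+5h+13)(h^4+7h^3+20h^2+19h+1)^3.
\end{gather*}
Let $h$ be a product of $n+1$ distinct inert primes other than $p$. Then $j$ has valuation $-1$ at these primes and is integral elsewhere. Choose a curve $E$ with this invariant and with multiplicative reduction at the primes dividing $h$, and let $E\to E'$ be its $p$-isogeny. At all other primes the Tamagawa numbers are at most $4$. So $t(E)=0$ and $t(E')=n+1$, which gives $\mu(E)\geq n$.

For $p=3$, let $E'$ be the semistable curve $y^2+xy+by=x^3$, of discriminant $b^3(1-27b)$. Its quotient $E$ by the point $(0,0)$ of order $3$ has discriminant $b(1-27b)^3$. By Dirichlet's theorem we can choose $b$ divisible by $n+2$ inert primes other than $3$, with $27b-1$ prime. Then $t(E')-t(E)\geq n+1$, and again $\mu(E)\geq n$.
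\end{proof}

In example (a) the prime $3$ splits in $K$ and is good and ordinary for $E$. The failure of conjecture B in all these examples uses only section 2.

\end{document}
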